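\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand*{\Zb}{\mathbb Z}

\begin{document}

\title{Even-odd splitting and a one-equation proof of the Jacobi triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We prove the Jacobi triple product identity, for all admissible complex parameters, from a single functional equation. Both sides satisfy this equation, as one sees by separating even indices from odd ones. The equation then doubles the order to which the two sides agree, so they are equal. The proof needs no auxiliary $q$-series expansion, no partitions, no limit of truncated identities, and no separate evaluation of a normalizing factor. For simple exclusion, the equation describes the splitting of a blocking measure into its even and odd sites.
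\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) on $\Zb$ has reversible product distributions, called blocking measures, which go back to Liggett \cite{liggett}. Bal\'azs and Bowen \cite{bb} found that they lead to the \emph{Jacobi triple product}. Their argument has two halves. Shifting configurations determines the distribution of a conserved quantity, which gives the identity up to a factor depending only on the asymmetry. A bijection with a zero range process and uniqueness of stationary distributions then identify that factor.

The purpose of this note is to obtain the whole identity, factor included, from one operation. Rather than shifting the lattice, we split it into its even and odd sites. The resulting functional equation is known from Ramanujan's notebooks. We observe that it is quickly verified for the series and for the product separately, and that it determines its solution. The proof is algebraic: particle systems explain where the equation comes from, but no result about them is used.

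Section \ref{sc:setup} fixes notation. Section \ref{sc:res} contains the statements and a comparison with earlier proofs, and Section \ref{sc:block}, which may be skipped, interprets them for ASEP. The complete proof is in Sections \ref{sc:gen} and \ref{sc:jacobi}.

\section{The series and the product}\label{sc:setup}

We work in the ring $\Zb[[a,b]]$ of formal power series, and abbreviate $q:=ab$ and $\binom n2:=n(n-1)/2$ for $n\in\Zb$. Define
\[
 S(a,b):=\sum_{n\in\Zb}a^nq^{\binom n2},\qquad
 P(a,b):=\prod_{k\ge1}(1+aq^{k-1})(1+bq^{k-1})(1-q^k).
\]
The $n$th term of $S$ stands for the monomial $a^{n(n+1)/2}b^{n(n-1)/2}$, so no negative powers occur.

Series with constant term $1$ are invertible. Substituting non-constant monomials for $a$ and $b$ is a ring homomorphism. It never lowers degrees, so it can be carried out term by term in $S$ and factor by factor in $P$. We use three such substitutions:
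\begin{equation}
 (a,b)\mapsto(a,bq),\ (aq,b),\ (q,q^3),\qquad\text{which send }q\text{ to }q^2,\ q^2,\ q^4.\label{eq:subs}
\end{equation}

\section{Results}\label{sc:res}

\begin{lm}\label{lm:both}
 Both $F=S$ and $F=P$ satisfy $F\equiv1+a+b\pmod q$ and
 \begin{equation}
  F(a,bq)\,F(aq,b)=F(a,b)\,F(q,q^3).\label{eq:split}
 \end{equation}
\end{lm}

\begin{lm}\label{lm:unique}
 At most one $F\in\Zb[[a,b]]$ has these two properties.
\end{lm}

Hence $S=P$, and inserting numbers gives the following. Theorem 3.5 of \cite{bb} is the case of real $0<X<1$ and real $Y\ne0$.

\begin{tm}[Jacobi triple product]\label{tm:jacobi}
 For all complex $X$ and $Y$ with $|X|<1$ and $Y\ne0$,
 \begin{equation}
  \prod_{k=1}^\infty\bigl(1-X^{2k}\bigr)\bigl(1+X^{2k-1}Y^2\bigr)\bigl(1+X^{2k-1}Y^{-2}\bigr)=\sum_{n=-\infty}^\infty X^{n^2}Y^{2n}.\label{eq:jacobi}
 \end{equation}
\end{tm}

This identity has many proofs. The shortest ones known to us fall into three groups.
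\begin{itemize}
 \item Some first establish a different sum-product identity. Andrews \cite{andrews} combines two expansions of Euler in a double sum. Zhu \cite{zhu} needs only one of them, which he recenters before taking a limit under the summation sign. The proof of Gauss and Cauchy does the same with the finite $q$-binomial theorem, see \cite[Section 10.4]{aar}. Our argument has neither a preliminary expansion nor such a limit.
 \item The combinatorial proofs of Sylvester, Wright and Borcherds construct a weight-preserving bijection and use the generating function of partitions, see Pak \cite{pak} and Grinberg \cite[Section 4.3.3]{grinberg}. The exclusion -- zero range correspondence of \cite{bb} is a probabilistic counterpart. Our only change of variables in a sum is $(m,n)\mapsto(m+n,m-n)$.
 \item The classical functional equation proof, as in Apostol \cite[Chapter 14]{apostol}, is the closest to ours. It uses quasi-periodicity in $Y$ to get a recursion for Laurent coefficients, whose solution gives \eqref{eq:jacobi} up to a factor $C(X)$. It then compares special values of both sides to find a second equation, $C(X)=C(X^4)$, and iterates this. Lemma \ref{lm:unique} is a two-variable version of that last step, and working in two variables makes the whole quasi-periodicity stage unnecessary.
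\end{itemize}

The ingredients below are classical. The variables $a$, $b$ are Ramanujan's, and \eqref{eq:split} for $S$ is Entry 30(i) in Chapter 16 of his second notebook, see Berndt \cite{berndt}. Passing to the sum and difference of the indices is the standard way of multiplying theta series, going back to Jacobi and Schr\"oter. Identifying two functions through a shared duplication formula is the idea of the Herglotz trick for the cotangent \cite{az}. Our contribution is the observation that \eqref{eq:split} and the terms $1+a+b$ already force the triple product. We have not met this argument in the literature.

\section{Blocking measures split in two}\label{sc:block}

In this section only, $a$ and $b$ are positive reals with $q=ab<1$. Let $\pi^{a,b}$ be the product measure on $\{0,1\}^\Zb$ under which site $i$ is occupied with odds $bq^{-i}$. This is the ASEP blocking measure of \cite{bb}, with $b=\mathrm e^c$ and with our $q$ in place of their $q/p$. For $k\ge1$, site $k$ is empty with odds $aq^{k-1}$, and site $1-k$ is occupied with odds $bq^{k-1}$. These odds are summable, so
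\[
 N:=\#\{\text{empty sites }i\ge1\}-\#\{\text{occupied sites }i\le0\}
\]
is almost surely well defined. By independence,
\[
 \mathbb E\,z^N=\frac{P(az,b/z)}{P(a,b)}\qquad(|z|=1).
\]
Thus $S=P$ recovers the discrete Gaussian law $\pi^{a,b}\{N=n\}=a^nq^{\binom n2}/S(a,b)$ found in \cite{bb}.

The odd sites $2j-1$, indexed by $j\in\Zb$, have distribution $\pi^{a,bq}$. Independently, the even sites $2j$ have distribution $\pi^{aq,b}$. The values of $N$ on these two sublattices add up to its value on $\Zb$. This accounts for the three factors $F(a,bq)$, $F(aq,b)$ and $F(a,b)$ in \eqref{eq:split}, while the fourth records the change of normalization.

\section{The general argument}\label{sc:gen}

\begin{proof}[Proof of Lemma \ref{lm:unique}]
 Let $R$ be the quotient of two such series. Then $R\equiv1\pmod q$, and
 \[
  R(a,b)=\frac{R(a,bq)\,R(aq,b)}{R(q,q^3)}.
 \]
 Suppose $R\equiv1\pmod{q^m}$. By \eqref{eq:subs}, each of the three series on the right is $\equiv1\pmod{q^{2m}}$, and therefore so is $R$. Hence every power of $q$ divides $R-1$, that is, $R=1$.
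\end{proof}

\section{Even, odd, and the Jacobi triple product}\label{sc:jacobi}

\begin{proof}[Proof of Lemma \ref{lm:both}]
 Modulo $q$, only the terms $n=0,\pm1$ of $S$ and the factors $(1+a)(1+b)$ of $P$ remain. Both give $1+a+b$.

 \emph{The series.} Put $s=m+n$ and $d=m-n$. As $(m,n)$ runs over $\Zb^2$, the pair $(s,d)$ runs once over all pairs of integers of equal parity. Therefore
 \[
  S(a,bq)\,S(aq,b)=\sum_{m,n\in\Zb}a^{m+n}q^{m^2-m+n^2}
  =\sum_{s\in\Zb}a^sq^{\binom s2}\sum_{d\equiv s\ (\mathrm{mod}\ 2)}q^{\binom d2}.
 \]
 The reflection $d\mapsto1-d$ preserves $\binom d2$ and swaps even and odd. So for every $s$ the inner sum equals its value over even $d=2k$, which is $\sum_{k\in\Zb}q^{2k^2-k}=S(q,q^3)$. This is \eqref{eq:split} for $S$.

 \emph{The product.} With all products taken over $k\ge1$,
 \begin{align*}
  P(a,bq)&=\prod(1+aq^{2k-2})(1+bq^{2k-1})(1-q^{2k}),\\
  P(aq,b)&=\prod(1+aq^{2k-1})(1+bq^{2k-2})(1-q^{2k}),\\
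  P(q,q^3)&=\prod(1+q^{4k-3})(1+q^{4k-1})(1-q^{4k})=\prod(1+q^k)(1-q^{2k}),
 \end{align*}
 where the last step uses $1-q^{4k}=(1+q^{2k})(1-q^{2k})$. Thus for $F=P$ both sides of \eqref{eq:split} equal $\prod(1+aq^{k-1})(1+bq^{k-1})(1-q^{2k})^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:jacobi}]
 The two lemmas give $S=P$ in $\Zb[[a,b]]$. Take $a=XY^2$ and $b=XY^{-2}$, so that $q=X^2$. Since $\sum_{k\ge1}(|a|+|b|+|q|)\,|q|^{k-1}<\infty$, the product $P$ can be multiplied out into its power series, which converges absolutely. That power series is $S$, whose $n$th term is $X^{n^2}Y^{2n}$. This proves \eqref{eq:jacobi}.
\end{proof}

\end{document}
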